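\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\Gred}{G_{\mathrm{red}}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Finite abelian subgroups and the torsion index]{A short proof of the torsion index bound for finite abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

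\begin{abstract}
Let $A$ be a finite abelian subgroup of an affine algebraic group $G$ over an algebraically closed field in which $|A|$ is invertible. Ofek, Reichstein and Scavia proved that some maximal torus of $G$ meets $A$ in a subgroup whose index divides the Grothendieck torsion index of $G$. We give a short proof of this theorem in its full generality. The passage from $p$-groups to arbitrary abelian groups, originally carried out in non-abelian Galois cohomology, becomes an induction of a few lines. It uses only that maximal tori are conjugate and cover the semisimple elements. We also shorten the proof of the accompanying theorem on splitting fields of torsors over iterated Laurent series.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$. An algebraic $k$-group will mean a $k$-group scheme $G$ of finite type, which need not be smooth, connected or affine. A subgroup of $G$ is \emph{toral} if some torus of $G$ contains it. Finite abelian subgroups can fail to be toral even when $G$ is semisimple. Since the work of Borel~\cite{borel-tohoku} and Steinberg~\cite{steinberg}, this failure has been known to be governed by the torsion primes of $G$. The purpose of this note is to simplify the proofs of two quantitative results in this direction, Theorems~1.1 and~1.2 of Ofek, Reichstein and Scavia~\cite{ORS}. We keep their numbering and their notation $A_T = A\cap T$.

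\subsection{The Grothendieck torsion index}
Let $Y$ be a $G$-torsor over a field $K\supset k$. An extension $L/K$ \emph{splits} $Y$ if $Y(L)\neq\emptyset$, and $\ind(Y)$ denotes the greatest common divisor of the degrees of the finite extensions that split $Y$. For affine $G$, the \emph{torsion index} $t(G)$ of Grothendieck~\cite{grothendieck} is the least common multiple of the numbers $\ind(Y)$, taken over all $K$ and $Y$.

\begin{theorem}[{\cite[Theorem 1.1]{ORS}}]\label{thm.index}
Suppose that $G$ is an affine algebraic $k$-group and that $A\subset G$ is a finite abelian $k$-subgroup whose order is invertible in $k$. Then $[A:A_T]$ divides $t(G)$ for some maximal torus $T\subset G$.
\end{theorem}

This statement was conjectured by Totaro and Wang. For $p$-groups in characteristic zero it is due to Reichstein and Youssin~\cite[Theorem 1.1]{RY-splitting}. The main new point in~\cite{ORS} is that a single torus works for all primes at once.

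\subsection{Torsors over fields of iterated Laurent series}
For $r\geqslant 0$, put $k_r=k(\!(t_1)\!)\dots(\!(t_r)\!)$. The bound at each individual prime comes from part~(1) of the next theorem.

\begin{theorem}[{\cite[Theorem 1.2]{ORS}}]\label{thm.laurent}
Suppose that $G$ is an algebraic $k$-group and that $A\subset G$ is a finite abelian $k$-subgroup whose order is invertible in $k$. Consider a connected $A$-torsor $E$ over $k_r$ and a finite extension $L/k_r$ which splits the induced $G$-torsor $E*_AG$. Then $G$ has a maximal torus $T$ with the following properties.
\begin{enumerate}
\item $[A:A_T]$ divides $[L:k_r]$.
\item If $L$ is Galois over an intermediate field $K$ with $[K:k_r]$ prime to $|A|$, then $A/A_T$ is isomorphic both to a quotient and to a subgroup of $\Gal(L/K)$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier proofs}
As in~\cite{ORS}, we combine the primes by showing that commuting toral subgroups of coprime orders generate a toral subgroup. The main simplification is in this step. The original proof, \cite[Proposition 5.2]{ORS}, translates torality into a statement about $H^1$ over all extensions of $k$, and reduces to reductive groups by means of the theory of special groups. It then uses the reductivity of centralizers, a theorem of Springer and Steinberg on invariant maximal tori~\cite{springer-steinberg}, a twisting argument in the normalizer of such a torus, and the triviality of torsors of index one under non-split tori.

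Our proof (Proposition~\ref{prop.coprime}) needs none of these. It reduces the assertion to the fact that a product of cyclic groups of coprime orders is cyclic. The reduction uses the classical device of passing to the connected centralizer of one semisimple element at a time; see \cite[Section 2]{steinberg} and \cite[Section 8]{AGMV}.

For Theorem~\ref{thm.laurent} the gain is more modest, and the underlying idea is not new. One specializes along a valuation to produce a fixed point on $G/B$, as in \cite[Proposition 3.1]{ORS}. An earlier form of this argument is \cite[Lemma 4.3]{RY-splitting}, which rests on the Going Down theorem of~\cite{RY-essential} and its appendix by Koll\'ar and Szab\'o. In~\cite{ORS} the case $L=k_r$ is treated first, and the general case is deduced from it using the structure of the absolute Galois group of $k_r$ and the isomorphism $L\simeq k_r$ of~\cite{gille-reichstein}. We specialize directly from the compositum of $L$ with the function field of $E$, so this reduction is not needed.

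No result of~\cite{ORS} is used in our proofs.

\section{Notation and Preliminaries}

\subsection{Notational conventions}
We identify smooth $k$-subgroups of $G$ with their groups of $k$-points. This applies in particular to finite subgroups of order invertible in $k$, which are \'etale. Groups act on torsors from the right. Thus $E*_AG=(E\times G)/A$, and there is a canonical $A$-equivariant morphism $E\to E*_AG$.

\subsection{Tori and Borel subgroups}
We use three textbook facts about a smooth connected affine $k$-group $H$.

\begin{enumerate}
\item[(a)] Every semisimple element of $H$ lies in a torus \cite[Theorem 11.10]{borel}.
\item[(b)] The maximal tori of $H$ are conjugate \cite[Corollary 11.3]{borel}.
\item[(c)] If $B\subset H$ is a Borel subgroup, then $H/B$ is projective, and every subgroup of $B$ consisting of semisimple elements lies in a torus \cite[Theorems 11.1 and 10.6(5)]{borel}.
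\end{enumerate}

\noindent
Recall that an element of finite order is semisimple exactly when its order is invertible in $k$.

For any algebraic $k$-group $G$, the reduced subscheme $\Gred$ is a smooth subgroup. By Chevalley's theorem \cite[Theorem 1.1]{conrad}, its identity component $\Gred^\circ$ has a smooth connected affine normal subgroup $H$ such that $\Gred^\circ/H$ is an abelian variety. Every torus of $G$ lies in $H$. If $G$ is affine, as in Theorem~\ref{thm.index}, then simply $H=\Gred^\circ$ and Chevalley's theorem is not needed.

Choose a Borel subgroup $B\subset H$ and set
\[
X=\Gred/B.
\]
Then $X$ is proper over $k$. Indeed, $\Gred/H$ is a finite disjoint union of copies of an abelian variety, and the morphism $X\to\Gred/H$ is proper because its pullback along the fppf cover $\Gred\to\Gred/H$ is the projection $\Gred\times H/B\to\Gred$.

\subsection{Specialization over iterated Laurent series fields}
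The composite of the $t_i$-adic valuations is a valuation on $k_r$, trivial on $k$, with residue field $k$. It is henselian, being a composite of complete discrete valuations; see \cite[Section 4.1]{engler-prestel}. In other words, it extends uniquely to every finite extension $N/k_r$.

Let $\cO_N\subset N$ be the valuation ring of this extension. Its residue field is algebraic over $k$, hence equal to $k$. Write $\res\colon\cO_N\to k$ for the residue map. By uniqueness, every $\sigma\in\Aut(N/k_r)$ preserves $\cO_N$. Since $\sigma$ is the identity on $k$, we have $\res\circ\,\sigma=\res$.

The valuative criterion for properness gives a map
\[
\spe\colon X(N)=X(\cO_N)\xrightarrow{\ \res\ }X(k).
\]
By functoriality, for $x\in X(N)$, $\sigma\in\Aut(N/k_r)$ and $a\in G(k)$ we have
\begin{equation}\label{e.sp}
\spe(\sigma(x))=\spe(x)\qquad\text{and}\qquad \spe(ax)=a\spe(x).
\end{equation}

\section{Proof of Theorem~\ref{thm.laurent}}

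\begin{proof}[Proof of part (1)]
Because $E$ is connected, it is the spectrum of a Galois field extension $M/k_r$. If $e\in E(M)$ is the tautological point, the rule $\sigma(e)=e\,a_\sigma$ defines an isomorphism $\sigma\mapsto a_\sigma$, by which we identify $\Gal(M/k_r)$ with $A$. Embed $M$ and $L$ in an algebraic closure of $k_r$, and put
\[
N=ML,\qquad F=M\cap L,\qquad A'=\Gal(M/F)\subset A.
\]
Then $N/L$ is Galois, and restriction to $M$ identifies $\Gal(N/L)$ with $A'$. This holds whether or not $L/k_r$ is separable.

Let $Y=E*_AG$, choose $y\in Y(L)$, and regard both $e$ and $y$ as points of $Y(N)$. Then $y=eg$ for a unique $g\in G(N)=\Gred(N)$. Applying $\sigma\in\Gal(N/L)$ to this equation gives $y=e\,a_\sigma\,\sigma(g)$, whence $g=a_\sigma\,\sigma(g)$. By~\eqref{e.sp},
\[
\spe(gB)=\spe\bigl(a_\sigma\,\sigma(gB)\bigr)=a_\sigma\spe(gB).
\]
So $A'$ fixes a $k$-point of $X=\Gred/B$, that is, $A'$ lies in a conjugate of $B$. By~(c), $A'$ is toral. Let $T$ be a maximal torus of $G$ containing $A'$. Then $[A:A_T]$ divides $[A:A']=[F:k_r]$, which divides $[L:k_r]$.
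\end{proof}

Part (2) is not needed for Theorem~\ref{thm.index}. We prove it for the same torus $T$.

\begin{proof}[Proof of part (2)]
Put $\Gamma=\Gal(L/K)$. The extension $F/k_r$ is Galois with group $A/A'$, and $F\cap K=k_r$ because the degrees of $F$ and $K$ are coprime. Hence restriction to $F$ maps $\Gamma$ onto $A/A'$, and $A/A_T$ is a quotient of $\Gamma$.

To realize $A/A_T$ as a subgroup, we recall a standard computation from ramification theory. For $z\in L^\times$ and $\sigma\in\Gamma$, the element $\sigma(z)/z$ has norm $1$ over $K$. As the maximal ideal of $\cO_L$ is $\Gamma$-stable, it contains neither this element nor its inverse. So $\sigma(z)/z$ is a unit of $\cO_L$. Since $\res$ is $\Gamma$-invariant, the map
\[
\chi_z\colon\Gamma\longrightarrow k^\times,\qquad \sigma\longmapsto\res\bigl(\sigma(z)/z\bigr)
\]
is a homomorphism. Let $W=\bigcap_z\ker\chi_z$. Then $\Gamma/W$ is abelian, of order invertible in $k$. If $\sigma\neq1$ has order invertible in $k$, then $\sigma$ is diagonalizable as a $k$-linear operator on $L$. It therefore has an eigenvector $z$ with eigenvalue $\chi_z(\sigma)\neq1$, so $\sigma\notin W$. Thus no prime other than $\Char(k)$ divides $|W|$.

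By the Schur--Zassenhaus theorem, a normal subgroup of a finite group has a complement if its order is prime to its index. Hence $\Gamma=W\rtimes C$ with $C$ abelian. The surjection $\Gamma\to A/A_T$ kills $W$, so $A/A_T$ is a quotient of $C$. By duality for finite abelian groups, it is also isomorphic to a subgroup of $C$.
\end{proof}

\section{Proof of Theorem~\ref{thm.index}}

\begin{proposition}\label{prop.coprime}
Let $G$ be an algebraic $k$-group, and let $P,Q\subset G(k)$ be finite toral subgroups of coprime orders which commute elementwise. Then $PQ$ is toral.
\end{proposition}

\begin{proof}
Replacing $G$ by the subgroup $H$ of Section~2, which contains all its tori, we may assume that $G$ is smooth, connected and affine. We use induction on $\dim G+|P|+|Q|$.

If $P$ and $Q$ are both cyclic, then $PQ$ is generated by a single semisimple element, and we conclude by~(a). By symmetry, we may thus assume that $Q$ is not cyclic.

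If $Q$ is central in $G$, then, being toral, it lies in every maximal torus by~(b). One of these contains $P$, and we are done.

Otherwise, choose $s\in Q$ which is not central in $G$, and let $Z$ be the identity component of the reduced centralizer of $s$. Since $G$ is connected, $\dim Z<\dim G$. Since $\langle s\rangle\neq Q$, the induction hypothesis for $(G,P,\langle s\rangle)$ gives a torus $S$ containing $P$ and $s$. Let $S'$ be a torus containing $Q$. Both $S$ and $S'$ are commutative, connected and contain $s$, so both lie in $Z$. Hence $P$ and $Q$ are toral subgroups of $Z$, and the induction hypothesis for $(Z,P,Q)$ shows that $PQ$ is toral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.index}]
Write $A\simeq\mu_{n_1}\times\dots\times\mu_{n_r}$, and let $A$ act on the field $M=k(\!(u_1)\!)\dots(\!(u_r)\!)$ by scaling the variables. The action is faithful, and its fixed field is $k_r$, where $t_i=u_i^{n_i}$. So $E=\Spec(M)$ is a connected $A$-torsor over $k_r$. The integer $d=\ind(E*_AG)$ divides $t(G)$ by definition.

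For each prime $p$ dividing $|A|$, choose a finite splitting field of $E*_AG$ whose degree has the same $p$-part as $d$. Theorem~\ref{thm.laurent}(1) gives a torus $T_p$ such that the $p$-part of $[A:A_{T_p}]$ divides $d$. Let $D_p$ be the Sylow $p$-subgroup of $A_{T_p}$, and let $D=\prod_pD_p\subset A$. For each $p$, the indices $[A:D]$ and $[A:A_{T_p}]$ have the same $p$-part, so $[A:D]$ divides $d$.

By repeated use of Proposition~\ref{prop.coprime}, $D$ lies in a maximal torus $T$. Therefore
\[
[A:A_T]\ \big|\ [A:D]\ \big|\ d\ \big|\ t(G).\qedhere
\]
\end{proof}

\begin{remark}
In the proof of Proposition~\ref{prop.coprime}, coprimality is used only when $P$ and $Q$ are both cyclic. It cannot be dropped there: if $\Char(k)\neq2$, a Klein four-subgroup of $\PGL_2$ is a product of two toral subgroups of order $2$, but is not toral.
\end{remark}

\end{document}
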